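\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\ii}{{\rm i}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\vs}{\varsigma}

\begin{document}

\begin{center}
{\LARGE\bf Completeness of the Bethe Ansatz for Open XXZ Chains\\[2mm]
and $q$-Sturm-Liouville Problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article we count the polynomial solutions of the
$q$-Sturm-Liouville equation which Ismail, Lin and Roan attached to the
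Bethe Ansatz equations of the open spin $s$ XXZ chain. For every length,
every spin and every $q>0$, the XXX case $q=1$ included, the solutions
which do not vanish at the singular point, and whose degree is at most the
total spin, label an orthogonal basis of highest weight vectors. The
transfer matrix has simple spectrum on these vectors. No inhomogeneity or
other generic parameter is assumed. For negative spins we prove the
analogue of the Heine-Stieltjes theorem with any even number of parameters.
We also show that multiple zeros occur. Hence the count conjectured by
Gainutdinov, Hao, Nepomechie and Sommese is correct at every $q>0$ for
polynomials, but fails at some $q>0$ for sets of distinct Bethe roots.
\end{abstract}

\section{Introduction}

The quantum group invariant XXZ chain of spin $\frac12$ on $N$ sites has
the Hamiltonian \cite{PS}, \cite{S}
$$
H=\sum_{j=1}^{N-1}\left(\sigma^1_j\sigma^1_{j+1}+\sigma^2_j\sigma^2_{j+1}
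+\cos\eta\;\sigma^3_j\sigma^3_{j+1}\right)
+\ii\sin\eta\;(\sigma^3_1-\sigma^3_N),
$$
where $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. It belongs to a
commuting family generated by a transfer matrix, and there is such a
family for every spin $s$. The algebraic Bethe Ansatz builds eigenvectors
of the transfer matrix from solutions of
\begin{equation}\label{BA}
\prod_{l=1}^{2N}\frac{\sin(\lambda_k+s_l\eta)}{\sin(\lambda_k-s_l\eta)}
=\prod_{j\ne k}\frac{\sin(\lambda_k+\lambda_j+\eta)\sin(\lambda_k-\lambda_j+\eta)}
{\sin(\lambda_k+\lambda_j-\eta)\sin(\lambda_k-\lambda_j-\eta)},
\qquad 1\le k\le n,
\end{equation}
with all $s_l$ equal to $s$. Put $q=e^{2\ii\eta}$. The limit $q\to1$ with
$\lambda_k/\eta$ fixed gives the equations of the open XXX chain. The
completeness problem asks how many solutions there are, and whether they
account for all eigenvectors.

Ismail, Lin and Roan \cite[Theorems 4.1, 4.2]{ILR} showed that (\ref{BA})
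governs the zeros of polynomial solutions of a second order equation in
the Askey-Wilson operator. This places the problem in the theory of Heine
and Stieltjes \cite[\S6.8]{Sz}. They stated Heine's upper bound
\begin{equation}\label{hn}
h_n=\binom{N+n-2}{n}
\end{equation}
in this setting. For $N=2$, $0<q<1$ and $s_l<0$ they proved that the
solution is unique and real \cite[Theorem 4.3]{ILR}. Later van Diejen and
Emsiz \cite{DE} constructed and estimated real solutions of a wide class
of such systems by the variational method of Yang and Yang \cite{YY}. As
they point out, the spin chains lie outside their convex regime.

For the periodic XXX chain, completeness in terms of polynomial solutions
of a difference equation is due to Mukhin, Tarasov and Varchenko
\cite{MTV}; see also \cite{T}, \cite{CLV}. For open chains, separation of
variables gives completeness with generic inhomogeneities and boundary
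terms \cite{KMN}. For the homogeneous chain with Hamiltonian $H$,
Gainutdinov, Hao, Nepomechie and Sommese \cite[\S\S2, 3]{GHNS} conjectured
that (\ref{BA}) has
\begin{equation}\label{conj}
\binom Nn-\binom N{n-1},\qquad n\le N/2,
\end{equation}
admissible solutions with distinct roots, both for $q=1$ and when $q$ is
not a root of unity. They also expected the spectrum on highest weight
vectors to be simple, and no eigenvalue to require the singular roots
$\pm\eta/2$. Bajnok, Granet, Jacobsen and Nepomechie \cite{BGJN} gave a
$Q$-system for this chain and argued that the roots $0$ and $\pm\eta/2$ do
not lead to eigenvectors. They assume that roots are distinct, and
(\ref{conj}) remains a conjecture there. For $Q$-systems of higher spin
see \cite{HHLT}.

In this paper we solve the counting problem for the polynomials of
\cite{ILR}, for all $N$, all spins and all $q>0$. Our main result is
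Theorem \ref{main}. For $n\le Ns$, the number of polynomial solutions of
degree $n$ which do not vanish at $\lambda=s\eta$ is exactly the
multiplicity of spin $Ns-n$ in the chain, which is (\ref{conj}) for
$s=\frac12$. Their Bethe vectors form an orthogonal basis of the highest
weight vectors, and their eigenvalues are distinct. The spins may vary
from site to site, and need not be half-integers if they exceed $(n-1)/2$.
One cannot replace polynomials by sets of distinct roots in this
statement: Theorem \ref{double} disproves the XXZ conjecture of
\cite{GHNS}, as formulated there, for every $N\ge12$.

The plan is the following. Section 2 puts the difference equation in a
form which includes $q=1$ and proves Heine's count. Section 3 extends
\cite[Theorem 4.3]{ILR} to all $N$. In Section 4 this result on negative
spins is used to describe the spectrum on Verma modules of arbitrary real
spin. (In the Gaudin model, negative and positive weights were compared in
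a related way by Scherbak and Varchenko \cite{SV}.) Section 5 contains the
key step, a Sturm comparison which keeps the zeros away from the singular
points. Section 6 has the completeness theorem and the counterexample, and
Section 7 lists what remains open.

{\bf Convention.} Throughout, $N\ge2$. As (\ref{BA}) is invariant under
$\eta\to-\eta$, we take $0<q\le1$, and write $\eta=\ii\zeta$ with
$\zeta\ge0$ and $t=e^{\zeta}=q^{-1/2}$. We set
$[u]=(t^u-t^{-u})/(t-t^{-1})$ if $q<1$, and $[u]=u$ if $q=1$. Note that
$[u+v][u-v]=[u]^2-[v]^2$.

\section{$q$-Sturm-Liouville Problems and Heine's Count}

Let $\lambda=\eta u$ and $X=[u]^2$. By a {\it Laurent polynomial} we mean
one in $t^{2u}$ if $q<1$, and an ordinary polynomial in $u$ if $q=1$. The
Laurent polynomials which are even in $u$ form the ring $\CC[X]$, and the
odd ones form $[2u]\CC[X]$. For $Q\in\CC[X]$ we write $Q(u)$ for the value
at $X=[u]^2$, while degrees and zeros always refer to $X$. If $q<1$, the
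variable of \cite{ILR} is $x=\cos2\lambda=1+2X\sinh^2\zeta$, and $-1<x<1$
corresponds to $X$ in the interval
$$
\cI=(-1/\sinh^2\zeta,\ 0).
$$
For $q=1$ put $\cI=(-\infty,0)$. Then $[2u]=0$ exactly at the finite
endpoints of $\cI$.

Given $s_1,\dots,s_{2N}\in\CC$, set
$a(u)=\prod_{l=1}^{2N}[u+s_l]$, $\vs=\frac12\sum_{l=1}^{2N}s_l$, and
\begin{equation}\label{L}
(\cL Q)(u)=\frac1{[2u]}\left(a(-u)\frac{Q(u+1)-Q(u)}{[2u+1]}
-a(u)\frac{Q(u)-Q(u-1)}{[2u-1]}\right).
\end{equation}
For $q<1$ this is a constant multiple of the operator
$\Pi{\cal D}_q^2+\Phi{\cal A}_q{\cal D}_q$ of \cite[\S4]{ILR} with
$a_l=q^{-s_l}$. The two inner quotients are divided differences and the
bracket is odd, so $\cL$ preserves $\CC[X]$. Letting $u\to+\infty$ we find
\begin{equation}\label{ell}
\cL X^m=\ell_mX^{m+N-2}+\mbox{lower terms},\qquad \ell_m=[m][m-1-2\vs],
\end{equation}
the case $q=1$ following by continuity. Thus
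$\ell_n-\ell_m=[n-m][n+m-1-2\vs]$.

A {\it solution} will be a monic $Q\in\CC[X]$ such that
\begin{equation}\label{SL}
\cL Q=rQ\quad\mbox{for some } r\in\CC[X].
\end{equation}
Multiplying by $[2u][2u+1][2u-1]$ turns (\ref{SL}) into Baxter's equation
\begin{equation}\label{TQ}
[2u+1]a(u)Q(u-1)+[2u-1]a(-u)Q(u+1)=[2u]\Lambda_Q(u)Q(u),
\end{equation}
where
$$
\Lambda_Q=\frac{[2u+1]a(u)+[2u-1]a(-u)}{[2u]}+[2u+1][2u-1]\,r\ \in\ \CC[X].
$$
By (\ref{ell}), $\deg r\le N-2$ and the coefficient of $X^{N-2}$ in $r$ is
$\ell_{\deg Q}$. Apply this to two solutions with the same $r$ and to their
difference. It gives the following {\it uniqueness property}: if
$\ell_0,\dots,\ell_n$ are distinct, a solution of degree at most $n$ is
determined by $\Lambda_Q$.

The points $X=[s_l]^2$ are singular points of (\ref{SL}) in the sense of
\cite[\S5]{ILR}. We call $Q$ {\it regular} if $Q(s_l)\ne0$ for all $l$. We
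call it {\it admissible} if, in addition, its zeros are simple and none is
an endpoint of $\cI$.

Write $Q=\prod_{k=1}^n(X-[u_k]^2)$ and $Q^{(k)}=Q/(X-[u_k]^2)$. Then
(\ref{L}) gives
\begin{equation}\label{res}
[2u_k](\cL Q)(u_k)=a(-u_k)Q^{(k)}(u_k+1)-a(u_k)Q^{(k)}(u_k-1).
\end{equation}
The vanishing of the right side is (\ref{BA}) with $\lambda_k=\eta u_k$
and with denominators cleared. So the admissible solutions of (\ref{SL})
are the same as the solutions of (\ref{BA}) with distinct $[u_k]^2$ and
$[2u_k]a(u_k)a(-u_k)\neq0$, taken up to order, signs and periods. This is
the correspondence of \cite{ILR}. For $s_l=\frac12$ it agrees with
admissibility in \cite{GHNS}, because $u_k=\frac12$ would force
$Q^{(k)}(\frac12)=0$, that is, a repeated root.

We now prove Heine's count. For differential operators, the corresponding
statement with multiplicities is in Shapiro \cite{Sh}.

\begin{thm}\label{heine}
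Assume $\ell_m\ne\ell_n$ for $0\le m<n$. Then $(\ref{SL})$ has exactly
$h_n$ solutions of degree $n$, counted with multiplicity. Along any
sequence of parameters tending to $(s_l)$, each of them is a limit of
solutions of degree $n$.
\end{thm}

\begin{pf}
Let $Q=\sum_{i=0}^nc_iX^{n-i}$ with $c_0=1$, and let
$\sum_{j=1}^n\rho_j(c)X^{n-j}$ be the remainder of $\cL Q$ modulo $Q$. The
solutions are the zeros of $\rho:\CC^n\to\CC^n$. Give $X$ weight $1$ and
$c_i$ weight $i$. Then $Q$ is homogeneous, and $\cL Q$ has weight at most
$n+N-2$, its part of that weight being $X^{N-2}Q^\sharp$ with
$Q^\sharp=\sum\ell_{n-i}c_iX^{n-i}$. So $\rho_j$ has weight at most
$N-2+j$, and the parts of these weights vanish simultaneously only if $Q$
divides $X^{N-2}Q^\sharp$.

Suppose this happens with $c\ne0$. Then $Q=X^mP$ with $m<n$ and
$P(0)\ne0$. We have $Q^\sharp-\ell_nQ=X^mP_1$, where $\deg P_1<\deg P$ and
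$P_1(0)=(\ell_m-\ell_n)P(0)\neq0$. But $P$ must divide $P_1$, a
contradiction.

After the substitution $c_i=\gamma_i^{\,i}$ we therefore have $n$
equations of degrees $N-2+j$ with no common zero at infinity. By
B\'ezout's theorem they have $\prod_j(N-2+j)=n!\,h_n$ zeros. As
$\CC[\gamma]$ is free of rank $n!$ over $\CC[c]$, the map $\rho$ has $h_n$
zeros. Finally, an isolated zero of a holomorphic map $\CC^n\to\CC^n$ has
positive local degree, so it persists under perturbation.
\end{pf}

\section{Multiparameter Cases with Negative Spins}

To parametrize $\cI$, put $u=\theta/(2\ii\zeta)$ if $q<1$, so that
$\theta=2\lambda$, and put $u=-\ii\theta$ if $q=1$. Then $\cI$ corresponds
to $0<\theta<\pi$, respectively $0<\theta<\infty$. For $c>0$ and real
$\theta$,
\begin{equation}\label{phase}
\frac{[u-c]}{[u+c]}=-e^{\ii\varphi_c(\theta)},\qquad
\tan\frac{\varphi_c(\theta)}2=
\begin{cases}\coth(c\zeta)\tan(\theta/2),&q<1,\\ \theta/c,&q=1,\end{cases}
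\end{equation}
where $\varphi_c$ is continuous and odd. If $q<1$, then
$\varphi_c(\theta+2\pi)=\varphi_c(\theta)+2\pi$.

\begin{thm}\label{stieltjes}
Assume that ${\rm Re}\,s_l<0$ for all $l$, and that the multiset
$\{q^{-s_l}\}$, or $\{s_l\}$ if $q=1$, is closed under conjugation. Then
for every $n$ the equation $(\ref{SL})$ has exactly $h_n$ solutions of
degree $n$. All are admissible, and all their zeros lie in $\cI$.
\end{thm}

The real solutions are produced by the method of \cite{YY}, \cite{DE}.
The point is to find the exact range of quantum numbers, after which
Theorem \ref{heine} excludes all other complex solutions.

\medskip
\begin{pf}
If $q<1$, then $a(u)/a(-u)=\prod_l(z-a_l)/(1-a_lz)$ with $z=e^{\ii\theta}$
and $a_l=q^{-s_l}$. This is a Blaschke product of degree $2N$ with real
coefficients. Hence it equals $e^{\ii\omega(\theta)}$, with $\omega$ real,
continuous and odd, and $\omega(\pi)=2N\pi$. If $q=1$, we take
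$\omega(\theta)=2\sum_l\arg(\ii\theta-s_l)$, which is odd and tends to
$2N\pi$ as $\theta\to\infty$. By (\ref{phase}), the system (\ref{BA})
holds whenever
\begin{equation}\label{log}
\omega(\theta_k)+\sum_{j\ne k}\big(\varphi_1(\theta_k+\theta_j)
+\varphi_1(\theta_k-\theta_j)\big)=2\pi I_k,\qquad 1\le k\le n,
\end{equation}
with integers $I_k$. Fix $1\le I_1<\dots<I_n\le N+n-2$. The equations
(\ref{log}) describe the critical points of
$$
{\cal Y}=\sum_k\int_0^{\theta_k}(\omega-2\pi I_k)
+\sum_{j<k}\left(\int_0^{\theta_k+\theta_j}\varphi_1
+\int_0^{\theta_k-\theta_j}\varphi_1\right).
$$
On $\theta_k=0$ we have $\partial_k{\cal Y}=-2\pi I_k<0$. If $q<1$, then on
$\theta_k=\pi$ we have $\partial_k{\cal Y}=2\pi(N+n-1-I_k)>0$, so the
minimum of ${\cal Y}$ on $[0,\pi]^n$ is interior. If $q=1$, then as
$|\theta|\to\infty$ in $[0,\infty)^n$,
$$
\frac{\cal Y}{2\pi}=\sum_k(N-I_k)\theta_k+\sum_{j<k}\max(\theta_j,\theta_k)
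+o(|\theta|)\ \ge\ \sum_k\theta_k+o(|\theta|),
$$
because $I_k\le N+k-2$. Again there is an interior minimum.

The left side of (\ref{log}) depends only on $\theta_k$ and the multiset
$\{\theta_1,\dots,\theta_n\}$. So the $\theta_k$ are distinct, and
different sets $\{I_k\}$ give different sets $\{\theta_k\}$. Since
$[s_l]^2\notin\cI$, we have found $h_n$ admissible solutions. By
(\ref{ell}) and ${\rm Re}\,\vs<0$, Theorem \ref{heine} applies and shows
that there are no others.
\end{pf}

\section{Transfer Matrices and Bethe Vectors}

From now on the $s_l$ are real and $s_{N+l}=s_l$. Thus
$$
a(u)=\prod_{l=1}^N[u+s_l]^2,\qquad \vs=s_1+\dots+s_N,
$$
and $s_l$ is the spin at the $l$th site. The Verma module $M_s$ has a
basis $e_0,e_1,\dots$ with
$$
S^3e_k=(s-k)e_k,\qquad S^-e_k=e_{k+1},\qquad S^+e_k=[k][2s+1-k]e_{k-1}.
$$
The operators $S^\pm$ are mutually adjoint for the bilinear form
$(e_j,e_k)=\delta_{jk}\prod_{i=1}^k[i][2s+1-i]$. Give
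$\cM=M_{s_1}\otimes\dots\otimes M_{s_N}$ the product form. Let $\cM_n$ be
the span of the $e_{k_1}\otimes\dots\otimes e_{k_N}$ with $\sum k_l=n$, and
let $\Omega=e_0\otimes\dots\otimes e_0$. We use these bases to identify the
spaces for different spins. Following Sklyanin \cite{S}, put
$$
L_l(u)=\begin{pmatrix}[u+S_l^3]&S^-_l\\ S^+_l&[u-S_l^3]\end{pmatrix},\qquad
K(u)=\begin{pmatrix}1&0\\0&t^{1-2u}\end{pmatrix},
$$
$$
U(u)=L_N(u)\cdots L_1(u)\,K(u)\,L_1(u)\cdots L_N(u),\qquad
T(u)=t^{-1}U_{11}(u)+t^{2u}U_{22}(u).
$$
We write $A=U_{11}$, so that $A(u)\Omega=a(u)\Omega$. The operators $A(u)$
and $T(u)$ preserve $\cM_n$ and are symmetric for the form. Direct
multiplication gives
\begin{equation}\label{unit}
L_l(u)L_l(1-u)=[s_l+u][s_l+1-u],\qquad\mbox{hence}\qquad
U(u+1)U(-u)=a(u+1)a(-u).
\end{equation}

We recall the algebraic Bethe Ansatz in this normalization. Let $R(u)$ be
the six-vertex matrix with weights $[u+1],[u],1$, and let $\check R$ be its
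product with the flip. The matrix $Y=L_N\cdots L_1$ satisfies
$\check R(u-v)Y_1(u)Y_2(v)=Y_1(v)Y_2(u)\check R(u-v)$. With
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have
$L_l(u)=-JL_l(-u)^{\sf T}J^{-1}$, where ${\sf T}$ transposes the
$2\times2$ array only. So, reading $2\times2$ matrices as vectors in
$\CC^2\otimes\CC^2$,
$$
U(u)J=(-1)^NY_1(u)Y_2(-u)\big(K(u)J\big).
$$
One checks that $\check R(2u)$ sends $K(u)J$ to $-t^{-2u}[2u-1]K(-u)J$.
The same therefore holds with $U$ in place of $K$, and two components of
that identity are
\begin{align*}
[2u]U_{22}(u)&=A(u)+t^{-2u}[2u-1]A(-u),\\
[2u+1]U_{12}(u)&=-t^{-2u}[2u-1]U_{12}(-u).
\end{align*}
Since $A$ and $t^uU_{12}$ are Laurent polynomials, we obtain
\begin{equation}\label{TA}
[2u]T(u)=[2u+1]A(u)+[2u-1]A(-u),\qquad U_{12}(u)=t^{-u}[2u-1]B(u),
\end{equation}
where $T$ and $B$ are polynomials in $X$. In this notation Sklyanin's
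relations \cite{S} say that the $T(u)$ commute with each other, that the
$B(u)$ commute with each other, and that
\begin{equation}\label{AB}
A(u)B(v)=\frac{[u-1]^2-[v]^2}{[u]^2-[v]^2}B(v)A(u)
+\frac{t^{-u}[2u-1]}{[2v]}B(u)
\left(\frac{t^vA(v)}{[u-v]}-\frac{t^{-v}A(-v)}{[u+v]}\right).
\end{equation}
For $Q=\prod_{k=1}^m(X-[u_k]^2)$ the {\it Bethe vector} is
$\Psi_Q=B(u_1)\cdots B(u_m)\Omega\in\cM_m$. It is symmetric in the zeros of
$Q$. Its coordinates are thus real polynomials in the coefficients of $Q$,
depending continuously on the spins. When the zeros are simple and
$[2u_k]\ne0$, moving $A(\pm u)$ to the right by (\ref{AB}) produces
unwanted terms proportional to the expressions (\ref{res}). This gives
Sklyanin's theorem:
\begin{equation}\label{ABA}
T(u)\Psi_Q=\Lambda_Q(u)\Psi_Q\quad\mbox{for every admissible solution }Q.
\end{equation}

We need two more facts. First, if $U'$ belongs to the first $N-1$ sites,
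then
\begin{equation}\label{rec}
U_{12}=[u+S^3_N][u-S^3_N]U'_{12}+[u+S^3_N]S_N^-U'_{11}
+S_N^-[u-S^3_N]U'_{22}+(S_N^-)^2U'_{21},
\end{equation}
and for one site $B=S^-t^{S^3}$. The first term of (\ref{rec}) preserves
$k_N$ and the others increase it. By induction on $N$, the coefficient of
$e_m\otimes e_0\otimes\dots\otimes e_0$ in $\Psi_Q$ is a nonzero constant
times $\prod_{l=2}^NQ(s_l)$. Hence
\begin{equation}\label{nonzero}
\Psi_Q\ne0\ \mbox{ in }\cM\ \mbox{ if $Q$ is regular.}
\end{equation}

The second fact is the quantum group invariance \cite{KS}. Comparing
growth as $u\to+\infty$ shows that $B$ and $C(u)=(A(u)-A(-u))/[2u]$ have
degree at most $N-1$. By (\ref{rec}) the coefficient of $X^{N-1}$ in $B$
is
$$
F=\sum_{l=1}^NS_l^-\,t^{S^3_l+2(S^3_1+\dots+S^3_{l-1})}.
$$
This operator is injective on $\cM$, as one sees from lexicographically
leading terms. From (\ref{TA}) and (\ref{AB}),
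$$
T(u)B(v)-B(v)T(u)=\frac{[2u+1][2u-1]}{[u]^2-[v]^2}\big(B(u)C(v)-B(v)C(u)\big).
$$
The right side has degree at most $N-2$ in $[v]^2$, so $F$ commutes with
$T(u)$.

On any finite dimensional invariant subquotient of $\cM$, the coefficients
of $T$ can be triangularized simultaneously. The diagonal entries of $T$
are then polynomials in $X$. We call them its eigenvalues, and their
multiset its spectrum.

\begin{lem}\label{generic}
Fix $n$. For all but finitely many real $\epsilon$ the following holds for
the spins $s_l-\epsilon$. There are exactly $D=\dim\cM_n$ solutions of
degree at most $n$, and all are admissible. Their polynomials $\Lambda_Q$
are distinct and form the spectrum of $T$ on $\cM_n$.
\end{lem}

\begin{pf}
Consider the condition that $\ell_0,\dots,\ell_n$ be distinct and that for
each $m\le n$ there be exactly $h_m$ solutions of degree $m$, all
admissible. The data depend rationally on $w=t^\epsilon$, or on
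$w=\epsilon$ if $q=1$. By Chevalley's theorem the condition defines a
constructible set of $w\in\CC$, and such a set is finite or cofinite. By
Theorem \ref{stieltjes} the condition holds for all $\epsilon>\max s_l$,
so the set is cofinite. When it holds, we have $\sum_{m\le n}h_m=D$
solutions, with distinct $\Lambda_Q$ by the uniqueness property. By
(\ref{ABA}) and (\ref{nonzero}), $F^{n-\deg Q}\Psi_Q$ is a nonzero
eigenvector in $\cM_n$ with eigenvalue $\Lambda_Q$.
\end{pf}

\begin{lem}\label{limit}
{\rm(a)} For arbitrary real spins, the spectrum of $T$ on $\cM_n$ is
$\Lambda_{Q_1},\dots,\Lambda_{Q_D}$ for some solutions $Q_i$ of degree at
most $n$, possibly repeated.

{\rm(b)} If $\ell_0,\dots,\ell_n$ are distinct, then every solution of
degree at most $n$ occurs among the $Q_i$. Moreover, there are
$\epsilon_\nu\to0$ as in Lemma $\ref{generic}$, and numberings
$Q_{1,\nu},\dots,Q_{D,\nu}$ of the solutions for the spins
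$s_l-\epsilon_\nu$, such that $\deg Q_{i,\nu}=\deg Q_i$ and
$Q_{i,\nu}\to Q_i$.
\end{lem}

\begin{pf}
Take any such sequence $\epsilon_\nu\to0$ and any numberings. The
coefficients of $\Lambda_{Q_{i,\nu}}$ are eigenvalues of bounded matrices,
so the corresponding polynomials $r_{i,\nu}$ are bounded. Pass to a
subsequence along which $m_i=\deg Q_{i,\nu}$ is constant,
$r_{i,\nu}\to r_i$, and $Q_{i,\nu}/\|Q_{i,\nu}\|$ converges. The last limit
is a nonzero multiple of a monic $Q_i$ with $\cL Q_i=r_iQ_i$. The
characteristic polynomial of $T(u)$ is continuous in the spins, and (a)
follows.

The coefficient of $X^{N-2}$ in $r_i$ equals both $\ell_{m_i}$ and
$\ell_{\deg Q_i}$. Under the hypothesis of (b) this gives $\deg Q_i=m_i$,
and hence $Q_{i,\nu}\to Q_i$. Every solution occurs by the last assertion
of Theorem \ref{heine}.
\end{pf}

\section{Singularities and Zeros}

We now take positive spins. The equation (\ref{SL}) does not depend on
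their order, so we number them with $s_1\ge\dots\ge s_N>0$. We assume
\begin{equation}\label{hyp}
n\le\vs,\qquad\mbox{and each $2s_l$ is an integer or is larger than $n-1$.}
\end{equation}
Then $\ell_0,\dots,\ell_n$ are distinct by (\ref{ell}).

If $2s$ is a positive integer, the $e_k$ with $k>2s$ span a submodule of
$M_s$. It is isomorphic to $M_{-s-1}$ through $e_{2s+1+k}\mapsto e_k$, and
the quotient $V_s$ is the spin $s$ representation. For other $s>0$ put
$V_s=M_s$. Let $\cV=\bigotimes_lV_{s_l}$, let $\cV_m$ be the image of
$\cM_m$, and let $\cR_m$ be the kernel of $\cM_m\to\cV_m$. The form and all
operators of Section 4 descend to $\cV$. For $m\le n$ the space $\cV_m$ has
the orthogonal basis
\begin{equation}\label{basis}
e_{k_1}\otimes\dots\otimes e_{k_N},\qquad \sum k_l=m,\quad 0\le k_l<2s_l+1,
\end{equation}
and the form is positive definite on its real span.

Thus $T$ has a real orthogonal eigenbasis in $\cV_n$, with real
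eigenvalues. By Lemma \ref{limit} each eigenvalue is $\Lambda_Q$ for a
solution $Q$ of degree at most $n$. By the uniqueness property, $Q$ is
unique and has real coefficients.

\begin{thm}\label{zeros}
Assume $(\ref{hyp})$. Let $Q$ be a solution of degree $m\le n$ such that
$\Lambda_Q$ is an eigenvalue of $T$ on $\cV_n$. Then every real zero of $Q$
lies in $\cI$. In particular, $Q$ is regular.
\end{thm}

The comparison of a principal solution with a solution of a Riccati
inequality is a classical tool of discrete Sturm theory, cf.\ \cite{H}.
Here the inequality comes from the positivity of $U(u)$.

\medskip
\begin{pf}
Let $\psi\in\cV_n$ be a real unit eigenvector for $\Lambda_Q$. The matrices
$L_l$, $K$, $U$ act on the space of columns
${\cal W}=\cV_n\oplus\cV_{n-1}$, which contains $\xi=(\psi,0)$. Put
$$
g(u)=(\psi,A(u)\psi)=(\xi,U(u)\xi).
$$
By (\ref{TA}),
\begin{equation}\label{g1}
[2u]\Lambda_Q(u)=[2u+1]g(u)+[2u-1]g(-u).
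\end{equation}

{\it Step 1: two inequalities for $g$.} For real $u$ each $L_l(u)$ is real
and symmetric. So $U(u)=Z^*K(u)Z$ with $Z=L_1(u)\cdots L_N(u)$, and $U(u)$
is positive semidefinite. We claim that
\begin{equation}\label{g2}
g(u+1)g(-u)\ge a(u+1)a(-u)\quad\mbox{and}\quad g(u)>0,\qquad u\ge\tfrac12 .
\end{equation}
The first inequality is clear if its right side is zero. Otherwise it
follows from (\ref{unit}) and the Cauchy-Schwarz inequality
$(\xi,P\xi)(\xi,P^{-1}\xi)\ge1$, applied to $P=U(u+1)$.

For the second we must show that $Z\xi\ne0$. Choose $j\le N+1$ so that
$s_l\le u-1$ exactly when $l\ge j$. The operator $(L_j\cdots L_N)_{11}$ is
$\prod_{l\ge j}[u+S^3_l]$ plus terms whose first nondiagonal factor is some
$S_l^-$. It is therefore triangular in the lexicographically ordered basis
(\ref{basis}). Its diagonal entries are positive, because
$u+s_l-k_l\ge2s_l+1-k_l>0$. Hence $L_j\cdots L_N\xi\ne0$. For $l<j$ the
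operator $L_l(u)$ is invertible by (\ref{unit}). This proves (\ref{g2}).

{\it Step 2: the comparison inequality.} By (\ref{g1}) and (\ref{g2}),
$$
[2u]\Lambda_Q(u)\ge[2u+1]g(u)+[2u-1]\frac{a(u+1)a(-u)}{g(u+1)},
\qquad u\ge\tfrac12 .
$$
Multiply by $Q(u)$ and use (\ref{TQ}). With $E(u)=a(u)Q(u-1)-g(u)Q(u)$, we
get
\begin{equation}\label{comp}
[2u+1]E(u)\ge[2u-1]\frac{a(-u)}{g(u+1)}E(u+1)
\qquad\mbox{if }u\ge\tfrac12\mbox{ and }Q(u)>0 .
\end{equation}

{\it Step 3: $E(u)\ge0$ for large $u$.} Let
\begin{equation}\label{mu}
\mu(u)=\frac{[2u-1]\,a(-u)\,Q(u+1)}{[2u+1]\,a(u)\,Q(u-1)}.
\end{equation}
As $u\to+\infty$, we have $\mu(u)\to t^{4m-4\vs-2}$ if $q<1$, and
$\mu(u)=1-(1+4\vs-4m)/u+O(u^{-2})$ if $q=1$. Since $m\le\vs$, there is
$u_0\ge\frac12$ such that $Q(u-1)>0$ and $0<\mu(u)<1$ for all $u\ge u_0$.
For such $u$ put
$$
\delta(u)=-\frac{E(u)}{a(u)Q(u-1)},\qquad\mbox{so that}\qquad
1+\delta(u)=\frac{g(u)Q(u)}{a(u)Q(u-1)}>0 .
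$$
Then (\ref{comp}) reads
$$
\delta(u)\le\mu(u)\,\frac{\delta(u+1)}{1+\delta(u+1)}.
$$
If $\delta(u)>0$, it follows that $\delta(u+1)>0$ and
$1/\delta(u+1)\le1/\delta(u)-1$. Iteration would give
$0<1/\delta(u+k)\le1/\delta(u)-k$ for all $k$, which is impossible. Hence
$E(u)\ge0$ for $u\ge u_0$.

{\it Step 4: descent.} Let $u\ge\frac12$, and suppose that $E(u+1)\ge0$ and
$Q(u)>0$. As $a(-u)\ge0$, (\ref{comp}) gives $E(u)\ge0$. Then
$a(u)Q(u-1)\ge g(u)Q(u)>0$, so $Q(u-1)>0$. Starting from Step 3 and
descending in unit steps, we obtain $Q(u)>0$ for all $u\ge-\frac12$. Thus
$Q$ has no zero with $X\ge0$. In particular it is regular, and the proof is
complete if $q=1$.

{\it Step 5: the other half line.} Let $q<1$ and $\tau=\ii\pi/(2\zeta)$.
Then $[u+\tau]=\ii\cosh(\zeta u)/\sinh\zeta$, so for real $u$ the point
$[u+\tau]^2$ covers the closed half line to the left of $\cI$. Put
$\tilde Q(u)=(-1)^mQ(u+\tau)$, and $\tilde f(u)=(-1)^Nf(u+\tau)$ for
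$f=a,g,\Lambda_Q$. All these functions have period $2\tau$, and
$[u+2\tau]=-[u]$. Hence (\ref{TQ}) and (\ref{g1}) hold with tildes. Also
$\tilde a>0$ on $\RR$, and $\tilde Q$ is real on $\RR$, even, and positive
for large $u$.

Take adjoints for the Hermitian extension of the form to ${\cal W}$. For
real $u$ we have $L_l(u+\tau)^*=-\sigma^3L_l(u+\tau)\sigma^3$ and
$K(u+\tau)=\sigma^3K(u)$. Therefore
$$
\tilde U(u):=(-1)^N\sigma^3U(u+\tau)=\tilde Z^*K(u)\tilde Z,\qquad
\tilde Z=L_1(u+\tau)\cdots L_N(u+\tau).
$$
By (\ref{unit}), $\tilde Z$ is invertible, so $\tilde U(u)$ is positive
definite. From (\ref{unit}) and $U(u+2\tau)=\sigma^3U(u)\sigma^3$ we get
$\tilde U(u+1)\tilde U(-u)=\tilde a(u+1)\tilde a(-u)$. As
$\tilde g(u)=(\xi,\tilde U(u)\xi)$, the inequalities (\ref{g2}) hold with
tildes. The limit of (\ref{mu}) is unchanged, and Steps 2--4 give
$\tilde Q>0$ on $\RR$.
\end{pf}

\section{Completeness for the XXZ and XXX Models}

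Let $d_n=\dim\cV_n-\dim\cV_{n-1}$. By (\ref{basis}),
\begin{equation}\label{dn}
d_n=\mbox{the coefficient of $z^n$ in }\
(1-z)\prod_{l=1}^N\big(1+z+\dots+z^{\lceil2s_l\rceil}\big).
\end{equation}
When all $2s_l$ are integers, this is the multiplicity of spin $\vs-n$ in
$\cV$, and $0\le n\le\vs$ covers every sector of the chain. For
$s_l=\frac12$ it equals (\ref{conj}).

\begin{thm}\label{main}
Let $0<q\le1$, and let the positive spins $s_1\ge\dots\ge s_N$ and the
integer $n\ge0$ satisfy $(\ref{hyp})$.
\begin{itemize}
\item[\rm(i)] The equation $(\ref{SL})$ has exactly $d_n$ distinct regular
solutions of degree $n$. They have real coefficients, and their real zeros
lie in $\cI$.
\item[\rm(ii)] The spectrum of $T$ on $\cV_n$ is simple. It consists of the
$\Lambda_Q$, where $Q$ runs over the regular solutions of degree at most
$n$.
\item[\rm(iii)] The corresponding vectors $F^{n-\deg Q}\Psi_Q$ form an
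orthogonal eigenbasis of $\cV_n$. Those with $\deg Q=n$ form a basis of the
space $(F\cV_{n-1})^\perp$ of highest weight vectors.
\end{itemize}
\end{thm}

\begin{pf}
Let $Q$ be a regular solution of degree $m\le n$. We first show that
\begin{equation}\label{notR}
\Lambda_Q\ \mbox{ is not an eigenvalue of $T$ on }\cR_k,\qquad k\le n.
\end{equation}
The kernel of $\cM\to\cV$ is the sum, over the $l$ with $2s_l$ an integer,
of the submodules in which $M_{s_l}$ is replaced by $M_{-s_l-1}$. So if
(\ref{notR}) fails, then for one such $l$ the polynomial $\Lambda_Q$ is an
eigenvalue at level $k-2s_l-1$ of the chain with $s_l$ replaced by
$-s_l-1$. By Lemma \ref{limit}(a), some monic $P$ of degree at most
$k-2s_l-1$ then satisfies (\ref{TQ}) with the same $\Lambda_Q$ and with $a$
replaced by
$$
\hat a(u)=a(u)\,[u-s_l-1]^2/[u+s_l]^2 .
$$
The function $G(u)=\prod_{j=0}^{2s_l}[u+s_l-j]^2$ is a monic polynomial in
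$X$ of degree $2s_l+1$, and $a(\pm u)G(u\mp1)=\hat a(\pm u)G(u)$. Thus $GP$
satisfies the same equation (\ref{TQ}) as $Q$. By the uniqueness property
$Q=GP$. Then $Q(s_l)=0$, a contradiction, and (\ref{notR}) is proved.

By Lemma \ref{limit}(b), $Q=Q_i$ for some $i$. So $\Lambda_Q$ is an
eigenvalue on $\cM_n$, and by (\ref{notR}) it is an eigenvalue on $\cV_n$.
Hence $Q$ is real and Theorem \ref{zeros} applies to it. Conversely, by the
same theorem, every eigenvalue on $\cV_n$ comes from a regular solution of
degree at most $n$.

Next consider the Bethe vectors $\Psi_{Q_{i,\nu}}\in\cM_m$, formed with the
spins $s_l-\epsilon_\nu$. They converge to $\Psi_Q$, so (\ref{ABA}) gives
$T\Psi_Q=\Lambda_Q\Psi_Q$, whether or not the zeros of $Q$ are simple. The
vector $\Psi_Q$ is real. It is nonzero by (\ref{nonzero}), and so lies
outside $\cR_m$ by (\ref{notR}). Therefore
\begin{equation}\label{norm}
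(\Psi_Q,\Psi_Q)>0 .
\end{equation}
Suppose that also $Q=Q_j$ with $j\ne i$. Then $\Psi_{Q_{i,\nu}}$ and
$\Psi_{Q_{j,\nu}}$ are eigenvectors with different eigenvalues. They are
thus orthogonal for the form belonging to the spins $s_l-\epsilon_\nu$.
Letting $\nu\to\infty$ gives $(\Psi_Q,\Psi_Q)=0$, contrary to (\ref{norm}).
So $\Lambda_Q$ occurs only once in the spectrum on $\cM_n$, and (ii)
follows.

By (ii) there are $\dim\cV_n$ regular solutions of degree at most $n$.
Since (\ref{hyp}) also holds for $n-1$, subtraction gives (i). Finally,
$F^{n-m}\Psi_Q$ is a nonzero eigenvector in $\cM_n$, and by (\ref{notR}) it
remains nonzero in $\cV_n$. These vectors have distinct eigenvalues, so by
(ii) they form an orthogonal basis. The same statement for $n-1$ shows that
those with $m<n$ span $F\cV_{n-1}$. This proves (iii).
\end{pf}

Since the endpoints of $\cI$ are excluded by (i), we conclude that
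(\ref{BA}) has at most $d_n$ admissible solutions. The deficit is exactly
the number of regular solutions with a multiple zero. The count of regular
solutions also extends to generic complex $q$, and in particular to the
regime $|q|=1$.

\begin{cor}\label{complex}
Let all $2s_l$ be positive integers and $n\le\vs$. Then $(\ref{SL})$ has
exactly $d_n$ regular solutions of degree $n$ for all
$q\in\CC\setminus\{0\}$ outside a finite set of algebraic numbers, none of
which is positive.
\end{cor}

\begin{pf}
The coefficients of $\cL X^m$ and the points $[s_l]^2$ are rational
functions of $t$ over $\mathbb Q$. By Chevalley's theorem, the
$t\in\CC\setminus\{0,\pm1\}$ with exactly $d_n$ regular solutions form a
constructible set defined over $\mathbb Q$. It is infinite by Theorem
\ref{main}, so its complement is a finite set of algebraic numbers. The
same theorem excludes positive $q$.
\end{pf}

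One would like to add to Theorem \ref{main} that all regular solutions
have simple zeros. For $s=\frac12$ and a given $q>0$, this is equivalent to
the conjectured count (\ref{conj}) of admissible solutions. It is false in
general. The mechanism is the collapse of a complex pair of roots onto the
real line, known for the periodic chain from the work of Essler, Korepin
and Schoutens \cite{EKS}.

\begin{thm}\label{double}
Let $s_l=\frac12$ for all $l$, and let $N\ge12$. There is $\zeta$ with
$1<\cosh\zeta<N/(N-1)$ for which $(\ref{SL})$ has a regular solution
$(X-X_0)^2$ with $X_0\in\cI$. For $q=e^{-2\zeta}$ and $n=2$, the system
$(\ref{BA})$ has fewer than $\binom N2-N$ admissible solutions.
\end{thm}

\begin{pf}
Let $Q=(X-X_0)^2$, where $X_0$ corresponds to $\theta_0\in(0,\pi)$ as in
Section 3. This $Q$ is regular. By (\ref{phase}), the function (\ref{mu})
equals $-e^{\ii\Theta(\theta)}$, where
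$$
\Theta(\theta)=2N\varphi_{1/2}(\theta)+\varphi_1(2\theta)
-2\varphi_1(\theta+\theta_0)-2\varphi_1(\theta-\theta_0).
$$
The left side of (\ref{TQ}) is $[2u+1]a(u)Q(u-1)(1-e^{\ii\Theta})$, and
$[2u][2u+1][2u-1]\ne0$ at $\theta_0$. So $Q$ is a solution provided that
$\Theta'(\theta_0)=0$ and $\Theta(\theta_0)\in2\pi\mathbb Z$.

We have $\varphi_c'(\theta)=\sinh(2c\zeta)/(\cosh(2c\zeta)-\cos\theta)$. The
first condition is $N\varphi'_{1/2}(\theta_0)=\varphi_1'(0)$, that is,
$$
\cos\theta_0=\frac N\Delta-(N-1)\Delta,\qquad\Delta=\cosh\zeta .
$$
Define $\theta_0$ by this equation. It increases from $0$ to $\pi$ as
$\Delta$ increases from $1$ to $N/(N-1)$. Along this path
$$
\Theta(\theta_0)=2N\varphi_{1/2}(\theta_0)-\varphi_1(2\theta_0)
$$
is continuous, and it tends to $2\pi(N-1)$ at the upper end. Put $p=2N-1$.
As $\zeta\to0$ we have $\theta_0/\zeta\to\sqrt p$, so by (\ref{phase}) both
$\varphi_{1/2}(\theta_0)$ and $\varphi_1(2\theta_0)$ tend to
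$2\arctan\sqrt p$. The limit at the lower end is thus
$$
p\pi-2p\arctan\frac1{\sqrt p}\ \le\ p\pi-2\sqrt p+\frac2{3\sqrt p}
\ <\ (p-3)\pi=2\pi(N-2),
$$
since $2\sqrt p-2/(3\sqrt p)>9.45>3\pi$ for $p\ge23$. Hence
$\Theta(\theta_0)=2\pi(N-2)$ at some intermediate $\Delta$. For that value,
Theorem \ref{main} gives exactly $\binom N2-N$ regular solutions of degree
$2$, and one of them is not admissible.
\end{pf}

\section{Conclusions and Perspectives}

We have turned the correspondence of \cite{ILR} into an exact count, for
every $N$ and every $q>0$. For negative spins Heine's bound is attained,
with all roots real. For the spins of the physical chains, the regular
polynomial solutions describe each eigenvalue exactly once, and no singular
solution is needed. Theorem \ref{double} shows that the
$q$-Sturm-Liouville equation sees eigenvectors which the admissible
solutions of (\ref{BA}) miss.

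Two questions are left open. We have not proved that the regular solutions
for $s=\frac12$ have simple zeros when $q=1$ or when $q$ is generic. By
Theorem \ref{main}, this is all that remains of the conjecture (\ref{conj})
for the open XXX chain and for generic $q>0$. Nor have we determined the
exceptional set in Corollary \ref{complex}. Roots of unity, where
\cite{GHNS} predict different counts, will need another method, because our
comparison argument uses positivity along a whole half line.

\end{document}
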